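\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tree}{tree}
\DeclareMathOperator{\clean}{clean}

\begin{document}
\title{A Heap Injection Between Pattern-Avoiding Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A05, 05A16, 05A20, 05C05}

\begin{abstract}
S. Garg and A. Peng \cite{GP} conjectured that at most as many rooted labeled forests avoid a pattern $213\pi$ as avoid $123\pi$. We prove this by an explicit injection from the forests avoiding $21\oplus\tau$ to those avoiding $12\oplus\tau$, for an arbitrary pattern $\tau$. The injection keeps the shape of the forest, and we determine the shapes on which it is onto. We then show that the gap is exponential: the forest Stanley--Wilf limit of $21\oplus\tau$ is strictly smaller than that of $12\oplus\tau$ for every nonempty $\tau$.
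\end{abstract}
\maketitle

\section{Introduction}

A theorem of J. West \cite{We}, extended in \cite{BW,BWX}, says that the patterns $21\oplus\tau$ and $12\oplus\tau$ are avoided by equally many permutations of each length. Here $\sigma\oplus\tau$ consists of $\sigma$ followed by a copy of $\tau$ on larger values. In 2019, K. Anders and K. Archer \cite{AA} began the study of the number $f_n(\sigma)$ of rooted forests on $[n]=\{1,\ldots,n\}$ in which no path from a root contains the pattern $\sigma$. West's equality fails in this setting, since $f_5(213)=917$ and $f_5(123)=918$. Garg and Peng \cite{GP} proved its counterpart at the other end of the pattern, $f_n(\sigma\oplus21)=f_n(\sigma\oplus12)$. For the front of the pattern they conjectured that
\begin{equation}\label{conj}
f_n(213\pi)\le f_n(123\pi)
\end{equation}
for every arrangement $\pi$ of $4,\ldots,k$.

M. Ren \cite{Ren} showed that the \emph{forest Stanley--Wilf limit}
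$$L(\sigma)=\lim_{n\to\infty}\frac{f_n(\sigma)^{1/n}}{n}$$
exists for every pattern $\sigma$. His computations suggest $L(213)\approx0.655$ and $L(123)\approx0.680$. The bounds given by his method are lower bounds, so they do not separate the two limits.

In this paper, we construct an injection $\varphi$ from the labelings of any forest avoiding $21\oplus\tau$ to its labelings avoiding $12\oplus\tau$. For $\tau$ of length $m\ge1$ it gives
$$f_n(21\oplus\tau)\le f_n(12\oplus\tau),\qquad\text{with equality if and only if } n\le 2m+2.$$
The conjecture \eqref{conj} is the case where $\tau$ begins with $1$. By estimating how far $\varphi$ is from being onto, we also prove that
\begin{equation}\label{chain}
L(\tau)<L(1\oplus\tau)\le L(21\oplus\tau)<L(12\oplus\tau)
\end{equation}
for every nonempty $\tau$. In particular, $L(213)<L(123)$.

Two known devices enter the construction. Freezing the entries which supply $\tau$ goes back to \cite{BW,BWX}, and a forest version for a frozen prefix is in \cite{GP}. We rearrange the remaining labels by Floyd's heap construction \cite{Fl}. A relabeling which makes a tree decreasing, one vertex at a time, can be undone if the rank of each old label in its subtree is recorded; see \cite[\S5.2.3]{Kn} for heaps and \cite{Sh} for forests. Our point is that avoiding $21\oplus\tau$ forces these ranks, so that nothing has to be recorded.

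\section{Preliminary}\label{preliminary}

A \emph{shape} is a finite rooted forest $F$ without labels. Descendants and ancestors are always proper. The \emph{subtree} $F_v$ consists of $v$ and its descendants, and the \emph{height} of $v$ is the largest number of edges on a downward path from $v$. We write $\tree(F)$ for the number of trees in $F$.

A \emph{labeling} of a shape with $n$ vertices is a bijection $w:F\to[n]$. It is \emph{decreasing} if each vertex has a larger label than its descendants. An \emph{occurrence} of a pattern $\sigma$ is a sequence of vertices, each a descendant of the preceding one, whose labels are in the same relative order as $\sigma$. Let $\Av_F(\sigma)$ be the set of labelings of $F$ with no occurrence of $\sigma$. A \emph{forest on $[n]$} is a labeled shape up to isomorphism, and $\cF_n(\sigma)$ is the set of those avoiding $\sigma$. Thus
\begin{equation}\label{shapes}
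f_n(\sigma)=\abs{\cF_n(\sigma)}=\sum_F\frac{\abs{\Av_F(\sigma)}}{\abs{\Aut F}},
\end{equation}
summed over the isomorphism classes of shapes with $n$ vertices. Throughout, $\tau$ is a pattern of length $m\ge1$.

\subsection*{Ceilings}
Let $w$ be a labeling of $F$. Take the least label of each occurrence of $\tau$ among the descendants of $v$. The \emph{ceiling} $h(v)$ is the largest of these numbers, or $0$ if there is no such occurrence. Clearly $h(u)\ge h(v)$ when $u$ is an ancestor of $v$.

A vertex $v$ is \emph{low} if $w(v)<h(v)$. The low vertices form a forest $G$, in which the parent of a vertex is its nearest low ancestor. For any $u\in F$, put $G_u=G\cap F_u$. For every number $y$ we have
\begin{equation}\label{tight}
\{v\in G_u: w(v)\ge y\}\subseteq\{v\in G_u: h(v)>y\}.
\end{equation}
We say that $y$ is \emph{tight at $u$} if equality holds. This can be tested by comparing cardinalities, so it depends only on $G$, $h$, and the \emph{set} of labels $w(G_u)$.

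\begin{lem}\label{ceil}
Let $w$ be a labeling of $F$.
\begin{enumerate}[\rm(a)]
\item Let $w'$ be obtained by permuting the labels of the low vertices so that $w'(v)<h(v)$ for all $v\in G$. Then $w'$ has the same ceilings and low vertices as $w$.
\item An occurrence of $12\oplus\tau$ starts at $u$ if and only if $u$ is low and has a low descendant with a larger label.
\item An occurrence of $21\oplus\tau$ starts at $u$ if and only if $w(v)<w(u)<h(v)$ for some $v\in G_u$, that is, if and only if $w(u)$ is not tight at $u$. In this case $u$ is low.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An occurrence attaining $h(v)$ contains no low vertex $c$, for otherwise $h(v)\le w(c)<h(c)\le h(v)$. It is therefore unchanged in $w'$, and the ceiling of $v$ does not drop. Conversely, take an occurrence of $\tau$ in $w'$ among the descendants of $v$. If it misses $G$, it is an occurrence in $w$. If it contains $c\in G$, its least label is at most $w'(c)<h(c)\le h(v)$. So the ceiling does not rise, and the low vertices are the same.

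(b), (c) An occurrence of $12\oplus\tau$ or of $21\oplus\tau$ begins with $u,v$ exactly when $v$ is a descendant of $u$ and $w(u)<w(v)<h(v)$ or $w(v)<w(u)<h(v)$, respectively. In both cases $u$ and $v$ are low, because $h(v)\le h(u)$.
\end{proof}

\subsection*{Sifting algorithm}
For a vertex $r$, the labeling $\theta_r(w)$ is defined as follows. If $r$ is not low, then $\theta_r(w)=w$. Otherwise put $x=w(r)$ and run this loop in the forest $G$ of $w$:
\begin{quote}
while the vertex labeled $x$ has a child in $G$ with a larger label do\\
\hspace*{2em}exchange $x$ with the largest label among its children in $G$\\
end do
\end{quote}

\section{The Map $\varphi:\Av_F(21\oplus\tau)\to\Av_F(12\oplus\tau)$}

Fix a list $r_1,\ldots,r_n$ of the vertices of $F$ in which each vertex comes after its descendants, and define
$$\varphi=\theta_{r_n}\circ\cdots\circ\theta_{r_1}.$$

For example, let $\tau=1$, and consider the $213$-avoiding tree on $[9]$ whose paths from the root to the leaves read $4569$, $4578$, and $4123$.
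\begin{enumerate}
\item The ceiling of a vertex is the largest label below it. It is $9$ at the vertices labeled $4,5,6$, it is $8$ at the vertex labeled $7$, and it is $3$ at the vertices labeled $1,2$. These six vertices are the low ones.
\item Three of the siftings change the labeling:
\begin{center}
\begin{tabular}{l|ccc}
$w$ & $4569$ & $4578$ & $4123$\\ \hline
after sifting $1$ & $4569$ & $4578$ & $4213$\\
after sifting $5$ & $4769$ & $4758$ & $4213$\\
after sifting $4$ & $7649$ & $7658$ & $7213$
\end{tabular}
\end{center}
\item The last row is $\varphi(w)$, and it avoids $123$.
\end{enumerate}

To describe the intermediate labelings, call a set $S$ of vertices \emph{closed} if it contains the descendants of its members. For such $S$, let $\cA_S$ be the set of labelings in which no occurrence of $12\oplus\tau$ starts in $S$ and no occurrence of $21\oplus\tau$ starts outside $S$. Then $\cA_\emptyset=\Av_F(21\oplus\tau)$ and $\cA_F=\Av_F(12\oplus\tau)$.

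\begin{lem}\label{step}
Suppose that $r\notin S$ and that $S$ and $S\cup\{r\}$ are closed. Then $\theta_r$ maps $\cA_S$ into $\cA_{S\cup\{r\}}$. It permutes only the labels of $G_r$, and it preserves $h$ and $G$.
\end{lem}

\begin{proof}
Let $w\in\cA_S$ and $w'=\theta_r(w)$. If $r$ is not low, neither pattern starts at $r$ and there is nothing to prove. Otherwise $x=w(r)$ travels along a path $r=v_0,v_1,\ldots,v_j$ of $G$, so that $w'(v_{i-1})=w(v_i)$ and $w'(v_j)=x$. We have $w(v_i)<h(v_i)\le h(v_{i-1})$ and $x\le w(v_j)<h(v_j)$. Hence $h$ and $G$ are preserved, by Lemma~\ref{ceil}(a).

By Lemma~\ref{ceil}(b), $w$ is decreasing on $G_r\setminus\{r\}$. The label $w(v_i)$ moved to $v_{i-1}$ exceeds the labels of the other children of $v_{i-1}$. It also exceeds $w'(v_i)$, which is $w(v_{i+1})$ or $x$. Finally, $x$ exceeds the labels of the children of $v_j$. So $w'$ is decreasing on $G_r$, and no occurrence of $12\oplus\tau$ starts in $F_r$.

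An ancestor $u$ of $r$ lies outside $S$, so $w(u)$ is tight at $u$. Since $w'(u)=w(u)$ and $w'(G_u)=w(G_u)$, it remains tight, and no occurrence of $21\oplus\tau$ starts at $u$. The subtrees of the remaining vertices are untouched.
\end{proof}

\section{The Inverse Map}

Given $w'=\theta_r(w)$ with $w\in\cA_S$ as in Lemma~\ref{step}, we compute $h$ and $G$ from $w'$. If $r$ is not low, then $w=w'$. Otherwise we proceed as follows:
\begin{enumerate}
\item Find the largest label $x\in w'(G_r)$ which is tight at $r$.
\item On the path of $G$ from $r$ to the vertex labeled $x$, move $x$ up to $r$ and every other label one step down.
\end{enumerate}
In the last row of the example, the low labels are $1,2,4,5,6,7$. For each $y\in\{4,5,6,7\}$, exactly four low vertices have ceiling greater than $y$. Among these values, only $y=4$ has four low labels at least $y$. So $x=4$, and we recover the preceding row.

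\begin{lem}\label{inverse}
This procedure returns $w$. Hence $\theta_r:\cA_S\to\cA_{S\cup\{r\}}$ is injective.
\end{lem}

\begin{proof}
Let $r$ be low. We only have to show that the first step finds $w(r)$. Tightness at $r$ means the same for $w$ and $w'$, so we test it in $w$. Since $r\notin S$, the label $w(r)$ is tight at $r$. Let $y=w(v)>w(r)$ with $v\in G_r$. Then $y<h(v)\le h(r)$, so $r$ belongs to the right side of \eqref{tight} but not to the left side. Thus $y$ is not tight at $r$.
\end{proof}

\begin{thm}\label{shape}
For every shape $F$, the map $\varphi:\Av_F(21\oplus\tau)\to\Av_F(12\oplus\tau)$ is an injection. It is a bijection if and only if no vertex of $F$ has two children of height at least $m$.
\end{thm}

\begin{proof}
The first assertion follows from Lemmas~\ref{step} and~\ref{inverse}.

Suppose that no vertex has two such children. A low vertex has height at least $m$, so $G$ is a disjoint union of paths for every labeling. Start from $w'\in\Av_F(12\oplus\tau)$, and exchange the labels of a pair $u,v$ as in Lemma~\ref{ceil}(c) as long as there is one. Each exchange preserves $h$ and $G$ and lowers the number of inversions on a path of $G$. So we reach some $w\in\Av_F(21\oplus\tau)$. On each path of $G$, the labelings $\varphi(w)$ and $w'$ are decreasing and use the same labels. Hence $\varphi(w)=w'$.

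Suppose now that $r$ has children $c_1,c_2$ of height at least $m$. Let $P_i$ be a downward path of $m$ vertices starting at a child of $c_i$. Let $Z$ be the set of ancestors of $r$, and let $O$ be the set of all vertices not yet named. Choose a labeling which orders these parts as
$$O<r<c_1<P_1<c_2<P_2<Z,$$
is decreasing on $O$ and on $Z$, and has pattern $\tau$ on each $P_i$. Then $h(c_i)$ is the least label of $P_i$. The low vertices are exactly $r,c_1,c_2$, since every other vertex has fewer than $m$ descendants with larger labels. Let their labels be $x<y<z$. The rearrangements allowed in Lemma~\ref{ceil}(a) are
$$(x,y,z),\quad (y,x,z),\quad (z,x,y),\quad (z,y,x).$$
Only the first avoids $21\oplus\tau$, while the last two avoid $12\oplus\tau$. By Lemma~\ref{step}, any preimage of one of these four labelings is again one of them. So $\varphi$ is not onto.
\end{proof}

Shapes on which $\varphi$ is not onto exist exactly when $n\ge2m+3$. By \eqref{shapes}, we obtain the conjecture of Garg and Peng.

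\begin{cor}\label{count}
For all $n$ we have $f_n(21\oplus\tau)\le f_n(12\oplus\tau)$, and the inequality is strict if and only if $n\ge2m+3$.
\end{cor}

\section{Growth Rates}

From now on, $F$ denotes a forest on $[n]$. Put
$$\Phi_\sigma(z)=\sum_{n\ge0}f_n(\sigma)\frac{z^n}{n!},\qquad
\gamma(\sigma)=\limsup_{n\to\infty}\left(\frac{f_n(\sigma)}{n!}\right)^{1/n}=e\,L(\sigma).$$
We have $\gamma(1)=0$. A longer pattern is avoided by the $n!$ increasing forests or by the $n!$ decreasing forests, so Cayley's formula gives $1\le\gamma(\sigma)\le e$. If $\sigma'$ contains $\sigma$, then $\gamma(\sigma)\le\gamma(\sigma')$.

Given a number $\gamma\ge1$, we call a family of sets $\cB_n$ of forests on $[n]$ \emph{rare} if
$$\limsup_{n\to\infty}(\abs{\cB_n}/n!)^{1/n}<\gamma.$$
A finite union of rare families is rare. The forest $F\setminus X$ is obtained by deleting the vertices of $X$ with their edges, so that their remaining children become roots.

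\begin{lem}\label{delete}
If $\gamma(\sigma)<\gamma$, there is $\beta\in(0,1]$ for which the following forests $F$ are rare: those having a set $X$ of at most $\beta n$ vertices such that every occurrence of $\sigma$ in $F\setminus X$ starts at a root.
\end{lem}

\begin{proof}
Choose $z>1/\gamma$ with $\Phi_\sigma(z)<\infty$. The trees in which every occurrence of $\sigma$ starts at the root have exponential generating function $z\Phi_\sigma(z)$. Put $b=\exp(z\Phi_\sigma(z))$. To obtain $F$ with $\abs X=k$, we choose $X$, the parents of its vertices, the forest $F\setminus X$, and for each root of $F\setminus X$ a parent in $X$ or no parent. There are at most
$$\binom nk n^k\,(n-k)!\,z^{-(n-k)}b^{k+1}=n!\,z^{-n}\,b\,\frac{(bzn)^k}{k!}$$
choices. For $\beta\le bz$, the sum of $(bzn)^k/k!$ over $k\le\beta n$ is at most $(ebz/\beta)^{\beta n}$. Since $(ebz/\beta)^\beta\to1$ as $\beta\to0$, the lemma follows.
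\end{proof}

A vertex $v$ is \emph{$K$-heavy} if $\abs{F_v}>K$.

\begin{lem}\label{heavy}
Let $\eps>0$. For all large $K$, the forests in $\cF_n(\tau)$ with more than $\eps n$ vertices that are $K$-heavy are rare.
\end{lem}

\begin{proof}
By the theorem of Marcus and Tardos \cite{MT}, there is $C\ge1$ such that at most $C^\ell$ permutations of length $\ell$ avoid $\tau$. Fix a shape with $k>\eps n$ heavy vertices. They form a forest with at most $n/K$ leaves, so they can be partitioned into $p\le n/K$ downward paths, of sizes $\ell_1,\ldots,\ell_p$. If $K\eps\ge e$, the number of labelings avoiding $\tau$ is at most
$$n!\prod_{i=1}^p\frac{C^{\ell_i}}{\ell_i!}\le n!\,C^n\,\frac{p^k}{k!}\le n!\,C^n\left(\frac{e}{K\eps}\right)^{\eps n}.$$
There are at most $4^n$ shapes, and $4C(e/(K\eps))^\eps<1$ for large $K$.
\end{proof}

\begin{lem}\label{finite}
If $z>0$ and $\Phi_{1\oplus\tau}(z)<\infty$, then $\Phi_\tau(z)<4/z^2$.
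\end{lem}

\begin{proof}
In a forest on $[i+j]$, call the $i$ smallest labels \emph{red} and the other $j$ labels \emph{blue}, and give the forest weight $x^iy^j/(i!\,j!)$. The colored forests avoiding $\sigma$ have total weight $\Phi_\sigma(x+y)$, and the product and exponential formulas for two sorts of labels apply. Let $R$ and $B$ be the total weights of the $\tau$-avoiding trees with a red root and with a blue root. Then $\Phi_\tau(x+y)=e^{R+B}$.

Take a decreasing forest of blue vertices, and attach to each of its vertices a set of $\tau$-avoiding trees with red roots. The pieces can be recovered by cutting above the first red vertex of each path. So these forests have total weight $\sum_{k\ge0}(ye^R)^k$. Each path reads a decreasing word followed by a $\tau$-avoiding word. An occurrence of $1\oplus\tau$ could use at most one letter of the first word, so there is none. For $x=y=z/2$ the sum must therefore converge, and $ye^R<1$. Exchanging the colors gives $xe^B<1$. Now multiply the two inequalities.
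\end{proof}

\begin{thm}\label{mono}
For every nonempty pattern $\tau$, we have $\gamma(\tau)<\gamma(1\oplus\tau)$.
\end{thm}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $m\ge2$, and let $\sigma$ be the pattern obtained from $\tau$ by removing its least entry. If $\gamma(\sigma)=\gamma(\tau)$, then $\gamma(\tau)<\gamma(1\oplus\sigma)\le\gamma(1\oplus\tau)$ by induction. So assume, for a contradiction, that
$$\gamma(\sigma)<\gamma:=\gamma(\tau)=\gamma(1\oplus\tau).$$
Put $a_n=f_n(\tau)/(n!\,\gamma^n)$. By Lemma~\ref{finite}, the sum $A=\sum_n a_n$ is finite. Take $\beta$ from Lemma~\ref{delete}, and put $\eps=\beta/(8(2+A))$. Choose $K$ so large that Lemma~\ref{heavy} applies and $\sum_{s>K}a_s\le\beta/8$. Below, heavy means $K$-heavy.

A \emph{slot} of $F\in\cF_n(\tau)$ is a pair $(p,C)$, where $\abs{F_p}\le2K$ and $C$ is a set of children of $p$. To \emph{fill} it, we insert a new child of $p$ and make it the parent of the vertices of $C$. The slot is \emph{legal} if filling it with a new least label creates no occurrence of $\tau$. There are at most $4^Kn$ slots.

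\emph{Step 1. The forests with more than $(\gamma+\eps)n$ slots are rare.}
The maximal subtrees with at most $2K$ vertices are disjoint, and each holds at most $M=2K4^K$ slots. Let $j=\lfloor\delta n\rfloor$, and fill $j$ slots in different such subtrees with new least labels $1,\ldots,j$. For small $\delta>0$, this can be done in at least $((\gamma+\eps-M\delta)n)^j$ ways, and the result determines $F$ and the choices. Each path contains at most one new vertex, which can only be the first vertex of an occurrence of $1\oplus\tau$. As $F$ avoids $\tau$, the result avoids $1\oplus\tau$. Choose $\delta$ so that
$$\gamma'=\frac{\gamma+\eps-M\delta}{1+\delta}>\gamma.$$
Since $(n+j)!\le n!\,((1+\delta)n)^j$, the upper limit in the definition of rarity is at most $\gamma^{1+\delta}/(\gamma')^\delta<\gamma$.

\emph{Step 2. Outside a rare family $\cB_n$, a forest in $\cF_n(\tau)$ has at most $\eps n$ heavy vertices and at most $(\gamma-\beta+2\eps)n$ legal slots.}
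Call $p$ \emph{blocked} if it is not heavy and the slot formed by $p$ and all its children is illegal. Let $X$ consist of the heavy and the blocked vertices. Suppose that $v_1,\ldots,v_{m-1}$ is an occurrence of $\sigma$ in $F\setminus X$ and that $v_1$ has a parent $v_0$ there. If the least entry of $\tau$ is in position $i$, then $v_{i-1}$ is blocked, which is absurd. So Lemma~\ref{delete} gives $\abs X>\beta n$ outside a rare family. By Lemma~\ref{heavy}, outside a further rare family there are at most $\eps n$ heavy vertices, and hence at least $(\beta-\eps)n$ illegal slots. Now apply Step 1.

\emph{Step 3. A recursive bound.}
Take a forest in $\cF_{n+1}(\tau)$. Let $s$ be the number of descendants of the vertex $1$, and let $F^\circ$ be what remains after the subtree of $1$ is deleted. If $s\le K$ and $1$ has a parent which is not heavy in $F^\circ$, our forest arises by filling a legal slot of a member of $\cF_n(\tau)$. Otherwise we describe it by the labels of the $s$ descendants, the forest they form, the forest $F^\circ$, and the parent of $1$, if any. This parent is heavy in $F^\circ$ when $s\le K$.

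Put $b_n=4^Kn\abs{\cB_n}/(n!\,\gamma^n)$. Put $\eps_s=\eps$ for $s\le K$ and $\eps_s=1$ for $s>K$. Counting these descriptions and dividing by $n!\,\gamma^n$, we get
$$\gamma(n+1)a_{n+1}\le(\gamma-\beta+2\eps)na_n+b_n+\sum_{s=0}^na_s\bigl(a_{n-s}+b_{n-s}+\eps_s(n-s)a_{n-s}\bigr).$$
Let $A_N(u)=\sum_{n\le N}a_nu^n$ and $B(u)=\sum_n b_nu^n$. The radius of convergence of $B$ exceeds $1$, and $2\eps+\sum_s\eps_sa_s\le\beta/4$. Multiplying by $u^n$, where $u\ge1$, and summing over $n<N$ gives
$$\gamma A_N'(u)\le\Bigl(\gamma-\tfrac34\beta+A_N(u)-A_N(1)\Bigr)uA_N'(u)+B(u)+A_N(u)\bigl(A_N(u)+B(u)\bigr).$$
Fix $u_0>1$ with $(\gamma-\beta/2)u_0<\gamma$ and $B(u_0)<\infty$. As long as $1\le u\le u_0$ and $A_N(u)-A_N(1)\le\beta/4$, this inequality bounds $A_N'(u)$ by a constant $D>0$ independent of $N$. Hence $A_N(u_1)\le A+\beta/4$ for all $N$, where $u_1=\min\{u_0,1+\beta/(4D)\}>1$. So $\sum_n a_nu_1^n$ converges, contrary to $\gamma=\gamma(\tau)$.
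\end{proof}

We now measure how much of its target $\varphi$ misses. Let $Y$ be the shape consisting of a root and two downward paths of $m+1$ further vertices each. It has $g=2m+3$ vertices, and by Theorem~\ref{shape},
$$q=\frac{\abs{\Av_Y(12\oplus\tau)}}{\abs{\Av_Y(21\oplus\tau)}}>1.$$
A \emph{fork} of $F$ is a subtree $F_v$ of shape $Y$. Distinct forks are disjoint. A fork $F_v$ is \emph{clean} if no ancestor of $v$ has a label between two labels of the fork, and the ancestors with smaller labels than the fork increase away from the root. Let $\clean(F)$ be the number of clean forks.

\begin{lem}\label{gain}
For all $n$ and all $t>0$, we have
$$\sum_{F\in\cF_n(21\oplus\tau)}t^{\tree(F)}q^{\clean(F)}\le\sum_{F\in\cF_n(12\oplus\tau)}t^{\tree(F)}.$$
\end{lem}

\begin{proof}
Fix a shape, and let $S$ be the union of its forks. Put two labelings in one class if they agree outside $S$ and give each fork the same set of labels. The clean forks are the same throughout a class. Let there be $c$ of them, and let $S'$ be the union of the other forks. By Lemmas~\ref{step} and~\ref{inverse}, sifting the vertices of $S'$ shows that the class has at least as many members in $\cA_{S'}$ as in $\cA_\emptyset$.

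No occurrence of $21\oplus\tau$ starts above a clean fork and ends in it. Indeed, its first label would be smaller than its last, and hence smaller than all labels of the fork. Its second label would be smaller still, giving two ancestors in the forbidden order. So membership in $\cA_{S'}$ asks of a clean fork only that it avoid $21\oplus\tau$, and membership in $\cA_S$ asks only that it avoid $12\oplus\tau$. The other conditions coincide. Thus the class has $q^c$ times as many members in $\cA_S$ as in $\cA_{S'}$.

Sifting the vertices outside $S$ injects $\cA_S$ into the labelings avoiding $12\oplus\tau$. It remains to sum over classes, and then over shapes as in \eqref{shapes}.
\end{proof}

Fix $0<\eps\le1/5$, and put $d=\lceil\eps n\rceil$, $J_1=\{1,\ldots,d\}$, and $J_2=\{d+1,\ldots,2d\}$. Read the labels on the path from the root to $v$, including $v$. For $i=1,2$, the vertex $v$ is \emph{$i$-good} if this word has no letter in $J_i$ and its letters smaller than those of $J_i$ increase. It is \emph{good} if it is $1$-good or $2$-good. The ancestors of a good vertex are good.

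\begin{lem}\label{good}
Let $\gamma=\gamma(12\oplus\tau)$ and $\alpha>0$. Let $W_n(t)$ be the sum of $t^{\tree(F)}$ over the forests $F\in\cF_n(21\oplus\tau)$ with at least $\alpha n$ good vertices. Then there is $\eta>0$ such that
$$\limsup_{n\to\infty}\left(\frac{W_n(1+\eta n)}{n!}\right)^{1/n}<\gamma.$$
\end{lem}

\begin{proof}
Let $0<\delta\le1/g$, $j=\lfloor\delta n\rfloor$, and $N=n+gj$. For each such $F$, fix $i$ so that at least $\alpha n/2$ vertices are $i$-good. Insert $gj$ new labels into the order of the labels, using the $d$ gaps immediately before the elements of $J_i$, and divide them into $j$ unordered blocks of size $g$. There are at least $d^{gj}/(j!\,(g!)^j)$ ways to do this. Place each block on $Y$ according to a fixed decreasing labeling, and attach it below any $i$-good vertex of $F$.

The new forks are clean. As in the proof of Lemma~\ref{gain}, no occurrence of $21\oplus\tau$ enters them from above, so the new forest lies in $\cF_N(21\oplus\tau)$. It has as many trees as $F$. Together with its set of $j$ new forks, it determines $F$ and all the choices. Since $q^c\ge\binom cj(q-1)^j$ and $j!\le(\delta n)^j$, Lemma~\ref{gain} gives
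$$W_n(t)\left(\frac{(q-1)\alpha\,\eps^gn^g}{2\,g!\,\delta}\right)^{j}\le\sum_{F\in\cF_N(12\oplus\tau)}t^{\tree(F)}\le N!\,z^{-N}\,\Phi_{12\oplus\tau}(z)^t$$
for $1/(2\gamma)\le z<1/\gamma$. Here $N!\,z^{-N}\le n!\,z^{-n}(4\gamma n)^{gj}$. So for a small $\delta$, independent of $z$ and $t$, we have
$$W_n(t)/n!\le2^{-j}z^{-n}\,\Phi_{12\oplus\tau}(z)^t.$$
Choose $z$ with $2^{-\delta}/z<\gamma$, and then $\eta$ with $2^{-\delta}\,\Phi_{12\oplus\tau}(z)^\eta/z<\gamma$.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
For every nonempty pattern $\tau$, we have
$$\gamma(21\oplus\tau)<\gamma(12\oplus\tau).$$
\end{thm}

\begin{proof}
Suppose not. By Corollary~\ref{count}, both sides then equal some number $\gamma$. By Theorem~\ref{mono}, $\gamma(\tau)<\gamma(1\oplus\tau)\le\gamma$. Take $\beta$ from Lemma~\ref{delete} with $\sigma=\tau$, and define good vertices using $\eps=\beta/5$. Apply Lemma~\ref{good} with $\alpha=\eps$. Since $W_n(t)$ increases with $t$, we may choose $0<\eta\le\eps$ so small that
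\begin{equation}\label{eta}
(e/\eta)^\eta\,\limsup_{n\to\infty}\bigl(W_n(1+\eta n)/n!\bigr)^{1/n}<\gamma.
\end{equation}

For $F\in\cF_n(21\oplus\tau)$, let $U$ be its set of good vertices. Cut every edge from a vertex of $U$ to a child, keeping all vertices. This gives a forest $F'\in\cF_n(21\oplus\tau)$. Let $U'$ be the set of good vertices of $F'$. We distinguish three cases.

\emph{Case 1: $\abs U\ge\eta n$.} These forests are rare, by Lemma~\ref{good} with $\alpha=\eta$.

\emph{Case 2: $\abs U<\eta n$ and $\abs{U'}\ge\eps n$.} There are at most $(e/\eta)^{\eta n}$ possible sets $U$. Given $U$ and $F'$, we recover $F$ by choosing for each root of $F'$ a parent in $U$ or no parent. So there are at most $(e/\eta)^{\eta n}W_n(1+\eta n)$ such forests, and they are rare by \eqref{eta}.

\emph{Case 3: $\abs U<\eta n$ and $\abs{U'}<\eps n$.} Put $X=U\cup U'\cup J_1\cup J_2$. Then $\abs X\le\beta n$ for large $n$. Let $v\notin X$, and let $u$ be the first vertex outside $U$ on the path from the root of $F$ to $v$. Then $u$ is the root of the tree of $F'$ containing $v$. Consider the word read from the root to $u$ and the word read from $u$ to $v$. As $u\notin U$ and $v\notin U'$, each of these words either has two letters of $J_1$ in decreasing order, or has letters of both $J_1$ and $J_2$. If both words are of the second kind, a letter of $J_2$ in the first precedes a letter of $J_1$ in the second. In every case, $v$ has two ancestors whose labels lie in $J_1\cup J_2$ and decrease.

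An occurrence of $\tau$ in $F\setminus X$ starting at $v$ would thus extend to an occurrence of $21\oplus\tau$ in $F$. So $F\setminus X$ avoids $\tau$, and these forests are rare by Lemma~\ref{delete}.

Hence the whole family $\cF_n(21\oplus\tau)$ is rare, which contradicts $\gamma=\gamma(21\oplus\tau)$.
\end{proof}

Theorems~\ref{mono} and~\ref{main} prove \eqref{chain}. Since the upper limits defining $\gamma$ are limits by Ren's theorem \cite{Ren}, the conjecture \eqref{conj} holds with an exponential margin.

\begin{cor}
For every nonempty pattern $\tau$, there is $c>1$ such that
$$f_n(12\oplus\tau)\ge c^n f_n(21\oplus\tau)$$
for all sufficiently large $n$.
\end{cor}

When the shape is a single path, $\varphi$ is a bijection and Theorem~\ref{shape} is West's equality for permutations. The equality first fails on the shape $Y$, and repeated copies of $Y$ are enough to separate the two growth rates.

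\end{document}
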